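\documentclass[reqno,11pt]{amsart}

\usepackage{amscd,amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}

\renewcommand{\thesubsection}{\thesection.\Alph{subsection}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ad}{\mathbb{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\etf}{\tilde{E}\mathcal{F}}
\newcommand{\bstring}{BString_{\C}}
\newcommand{\mstring}{MString_{\C}}
\newcommand{\cB}{c^{\mathcal{B}}}
\newcommand{\PT}{\Phi^{\T}}
\newcommand{\ta}{\tilde{a}}
\newcommand{\psc}{\C[\![c]\!]}
\newcommand{\lsc}{\C(\!(c)\!)}
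\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Thom}{Thom}

\begin{document}

\title[Periodic sigma functions]{Periodic sigma functions and the
rational circle-equivariant sigma orientation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ando and Greenlees constructed a map of ring $\T$-spectra
$\mstring \to EC$, from circle-equivariant complex string bordism to
the elliptic cohomology of a complex elliptic curve $C$.  We give a
short proof of their theorem.  The Thom class of a string bundle does
not change when the sigma function is multiplied by the exponential of
a quadratic, and we use this freedom, at each point of finite order, to
make the sigma function periodic in the direction of that point.  We
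also show that the orientation is determined by its geometric fixed
points, and we identify the coordinate data on $C$ for which it exists.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The purpose of this article is to give a short construction of the
equivariant sigma orientation of Ando and Greenlees \cite{AG}.  Let
$\T$ be the circle group.  A \emph{string bundle} is a virtual complex
$\T$-vector bundle of rank $0$ whose Borel Chern classes $\cB_1$ and
$\cB_2$ have been trivialized.  We write $\bstring$ for the classifying
$\T$-space of string bundles, and $\mstring$ for its Thom spectrum.
Let $C=\C/\Lambda$ be a complex elliptic curve, and let $EC$ be
Greenlees's elliptic $\T$-spectrum \cite{Gr}, formed using the local
coordinate $z-\ta$ at each point $a=\ta+\Lambda$ of finite order.  We
write $\Thom^{\sigma}$ and $e^{\sigma}$ for the Thom and Euler classes
in Borel cohomology associated to the Weierstrass function $\sigma$.

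\begin{Theorem}\label{main}
Let $V$ be the universal string bundle.  Up to homotopy there is
exactly one map of $\T$-spectra
\[
   \Sigma : \mstring \lra EC
\]
which is given on geometric $\T$-fixed points by the class
\begin{equation}\label{formula}
   \Thom^{\sigma}(V^{\T})\, e^{\sigma}(V/V^{\T}).
\end{equation}
It has the following properties.
\begin{enumerate}
\item It is a ring map up to homotopy.
\item It gives a Thom isomorphism for every string bundle.  In
particular, multiplication by $\Sigma$ is an isomorphism
$EC^*_{\T}(\bstring)\cong EC^*_{\T}(\mstring)$.
\item In Borel-equivariant elliptic cohomology it specializes to the
sigma orientation of Ando, Hopkins and Strickland \cite{AHS}.
\end{enumerate}
\end{Theorem}

This is the main theorem of \cite[\S\S7.D, 7.E]{AG}, with uniqueness
made explicit.  The difficulty in proving it lies at the points of
finite order.  If $a$ has order $n$, then the expansion of
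\eqref{formula} at $a$ must extend from the $\T$-fixed points to the
points fixed by the subgroup $A$ of order $n$.  The expansion involves
the numbers $\sigma(m\ta)$ for the integer weights $m$ of $V$, and over
the $A$-fixed points these weights are only defined modulo $n$.

Earlier constructions of the Thom class deal with this by the transfer
argument of Bott and Taubes \cite{BT}.  One lifts the weights to
integers, inserts exponential correction factors, and checks that the
choices cancel.  Rosu \cite{Ro} and Ando and Basterra \cite{AB} carried
this out in Grojnowski's theory \cite{Groj}, and Ando \cite{An}
organized the corrections into a characteristic class.  The proof in
\cite[\S8]{AG} studies this class $\delta_A$ and two variants of it,
using centralizers in $SU(d)$, their Weyl groups, and the Weil pairing.
More recently, Vergne \cite{Ve} has streamlined Rosu's argument, and
Berwick-Evans and Tripathy \cite{BET} have given de Rham cocycles for
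the Thom classes; both work with sheaf-valued theories on manifolds.

We avoid the transfer argument.  The point is that \eqref{formula} is
unchanged if $\sigma$ is replaced by
\[
   \theta(z)=e^{\alpha z^2+\beta z}\sigma(z),
\]
and that $\alpha$ and $\beta$ can be chosen so that $n\ta$ is a period
of $\theta$.  Then $\theta(m\ta)$ depends only on $m$ modulo $n$, so
the formula already makes sense over the $A$-fixed points.  No weights
are lifted, and there is nothing to correct.  The rest of the proof is
also shorter.  A single induction on homotopy groups replaces the
calculation of the cohomology rings of the fixed points of $\bstring$.
It gives uniqueness, from which (1) and (2) follow formally.

The closest antecedent of this use of $\theta$ is Liu's proof of the
rigidity theorems \cite{Liu}.  Liu moves a possible pole to the real
axis by a modular transformation, and then appeals to index theory.  A
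modular transformation changes a theta function by the exponential of a
quadratic, and this is the part of his idea that we keep.  Our local
classes have the shape of the bouquets of characteristic classes
reviewed in \cite{Ve}.  The formula \eqref{formula} and the plan of
assembling $\Sigma$ with the Hasse square are taken from \cite{AG}, but
we use none of the results of that paper.  We do not revisit its Part
3, which reinterprets $\Sigma$ using Looijenga's line bundle.  For
integral versions of the orientation, see \cite{Lu,LY}.

A word is needed about coordinates.  The spectrum $EC$ depends on a
choice of local coordinate at each point of finite order, and
\cite[\S6.B]{AG} permits any choice.  The proof given there identifies
$H^*(B\T)$ with functions near $0\in\C$ and then translates
\cite[\S8.A]{AG}, which amounts to choosing $z-\ta$.  Nothing is lost
by making this choice in the statement.  We show that for every other
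choice \eqref{formula} fails to define a map, and that for the global
functions used in \cite{Gr} there is no ring map $\mstring\to EC$ at
all.

The paper is arranged as follows.  Section \ref{sec:class} describes
the fixed points of $\bstring$, and Section \ref{sec:ell} recalls the
Hasse square.  In Section \ref{sec:sigma} we construct $\Sigma$ and
prove (1) and (2), assuming Proposition \ref{local} on points of finite
order.  Section \ref{sec:finite} proves that proposition and (3).  The
appendix, which is not needed for Theorem \ref{main}, treats other
coordinates.

\section{The classifying space for string bundles}\label{sec:class}

In this section we establish the two facts about $\bstring$ which will
give uniqueness.  Throughout the paper $H$ is a closed subgroup of $\T$
and $A$ is a finite one.  We write $L$ for the natural representation
of $\T$, and $c\in H^2(B\T)$ for its Chern class.  All $\T$-spaces are
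taken to be $\T$-CW complexes.

If $R$ is a $\C$-algebra, we write
$HP^j(Y;R)=\prod_k H^{j+2k}(Y;R)$ for periodic cohomology.  We write
$Z_{h\T}$ for the Borel construction, and put
$HP^*_{\T}(Z)=HP^*(Z_{h\T};\C)$.  If $\T$ acts trivially on $Y$, then
$HP^0_{\T}(Y)=HP^0(Y;\psc)$.

\subsection{The tower over $BU$}

Let $B_1=BU$ be the classifying $\T$-space for virtual complex bundles
of rank $0$, and let $\overline{BU}$ be its non-equivariant
counterpart.  The Borel construction is an infinite loop map
$B_1\to\map(E\T,\overline{BU})$.  Pulling back the covers
$\overline{BSU}$ and $\overline{BU}\langle 6\rangle$, we obtain
infinite loop $\T$-spaces $B_2$ and $B_3$ and fibre sequences
\begin{equation}\label{tower}
   B_{j+1}\lra B_j \xrightarrow{\ \cB_j\ } \map(E\T,K(\Z,2j))
   \qquad (j=1,2).
\end{equation}
By definition $\bstring=B_3$, and we abbreviate it to $B$.  Whitney sum
makes $\mstring$ a ring spectrum.

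\subsection{Fixed points}

Let $\xi=L-1$, which generates the augmentation ideal of the
representation ring $R(H)$.  We read $\xi^k$ as $1$ if $k\leq0$.  Let
$b^i\in\tilde K(S^{2i})$ be the Bott class, and let $\iota=\ch(b^i)$ be
the corresponding generator of $H^{2i}(S^{2i})$; for $i=0$ we use a
point and $b^0=\iota=1$.  The case $i=0$ of the next lemma is in
\cite[\S5.A]{AG}.

\begin{Lemma}\label{homotopy}
For $j=1,2,3$ the odd homotopy groups of $B_j^H$ vanish, and the map to
$BU^H$ identifies $\pi_{2i}(B_j^H)$ with $b^i\xi^{j-i}R(H)$.
\end{Lemma}

\begin{proof}
For $j=1$ this is Bott periodicity.  Assume the statement for some
$j\leq2$, and take $H$-fixed points in \eqref{tower}.  The homotopy of
the base is $\pi_k=H^{2j-k}(BH;\Z)$, which vanishes if $k$ is odd or
$k>2j$.  It therefore suffices to show that for $0\leq i\leq j$ the map
\[
   \cB_j:\ b^i\xi^{j-i}R(H)\lra H^{2j-2i}(BH;\Z)
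\]
is onto, with kernel $b^i\xi^{j-i+1}R(H)$.

For $W\in R(\T)$, the Borel Chern character of $b^i\xi^{j-i}W$ begins
with $\dim(W)\,\iota c^{j-i}$.  Since $j\leq2$ and
$H^*(S^{2i}\times B\T;\Z)$ is torsion free, the $j$th Chern class is
$\pm\dim(W)\,\iota c^{j-i}$.  Now $R(\T)\to R(H)$ is onto, so for every
$H$ our map is
\[
   b^i\xi^{j-i}W\longmapsto \pm\dim(W)\,c^{j-i}.
\]
This is onto, and it kills $b^i\xi^{j-i+1}R(H)$.  Conversely, suppose
that $\dim(W)\,c^{j-i}=0$.  If $H=\T$ or $i=j$, then $\dim W=0$.
Otherwise $|H|$ divides $\dim W$, and we may arrange that $\dim W=0$ by
subtracting a multiple of the regular representation, which is
annihilated by $\xi$.  In either case $W\in\xi R(H)$.
\end{proof}

\begin{Corollary}\label{even}
Let $X$ be a point, $B$, or $B\times B$.  Then $H_*(X^{\T};\Q)$ is
concentrated in even degrees, and for each $A$ the restriction map
$HP^0_{\T}(X^A)\to HP^0_{\T}(X^{\T})$ is injective.
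\end{Corollary}

\begin{proof}
Since $X^H$ is an infinite loop space, the theorem of Milnor and Moore
\cite[Appendix]{MM} gives a natural isomorphism
\[
   H_*(X^H;\Q)\cong \Q[\pi_0X^H]\otimes\Sym(\pi_{>0}X^H\otimes\Q).
\]
By Lemma \ref{homotopy}, these homotopy groups are in even degrees and
$\pi_*X^{\T}\to\pi_*X^A$ is onto.  Hence the same is true of rational
homology.  The Serre spectral sequences for $(X^{\T})_{h\T}$ and
$(X^A)_{h\T}$ over $B\T$ therefore collapse, and the map between them
is onto.  So $X^{\T}\to X^A$ is onto in rational Borel homology, and we
dualize.
\end{proof}

\section{Equivariant elliptic cohomology of Thom spectra}\label{sec:ell}

In this section we recall the Hasse square for $EC$, and write out what
it says about a Thom spectrum.

\subsection{Coordinate data}

Let $\cK$ be the ring of meromorphic functions on $C$ whose poles all
have finite order in the group $C$.  The letter $a$ always denotes a
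point of finite order $n$, and then $A\subset\T$ is the subgroup of
order $n$ and $\ta\in\C$ is a lift of $a$.  We use $dz$ to trivialize
differentials.

\emph{Coordinate data} consist of a uniformizer $t_a$ of the completed
local ring at each $a$.  Expanding in $t_a$ and writing $c$ for $t_a$,
we obtain ring homomorphisms
\[
   \rho_a:\cK\lra\lsc, \qquad \rho=(\rho_a):\cK\lra\Ad,
\]
where $\Ad\subset\prod_a\lsc$ is the ring of families with all but
finitely many entries in $\psc$.  This section applies to any
coordinate data.  In Sections \ref{sec:sigma} and \ref{sec:finite} we
take $t_a=z-\ta$, so that $\rho_af=f(\ta+c)$.

\subsection{The Hasse square}

Let $E_a$ be the commutative ring $\T$-spectrum representing the theory
$Z\mapsto HP^*_{\T}(\Phi^AZ)$, where $\Phi$ denotes geometric fixed
points, and let $\hat E=\prod_aE_a$.  The homotopy of $\PT$ is obtained
by inverting the Euler classes of the representations $W$ with
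$W^{\T}=0$.  In $E_a$ such a class is a non-zero multiple of
$c^{\dim W^A}$, and $W^A=0$ for all but finitely many $A$.  Thus
$\PT E_a$ represents $HP^*(-;\lsc)$ and $\PT\hat E$ represents
$HP^*(-;\Ad)$.  Applying $\PT$ to maps into $E_a$ gives a
multiplicative natural transformation
\[
   r_a: HP^0_{\T}(\Phi^AZ)\lra HP^0(\PT Z;\lsc),
\]
which for a space $Z$ is restriction along $Z^{\T}\subset Z^A$.

Let $\mathcal F$ be the family of finite subgroups, and let $HP\cK$
represent $HP^*(-;\cK)$.  The spectrum $EC$ is the homotopy pullback
\[
\begin{CD}
   EC @>>> HP\cK\wedge\etf \\
   @VVV @VV{\rho}V \\
   \hat E @>>> \hat E\wedge\etf .
\end{CD}
\]
Indeed, Greenlees \cite[\S10]{Gr} specifies $EC$ by its geometric fixed
points $HP\cK$, the module $\bigoplus_a\lsc/\psc$ of principal parts,
and the map which takes principal parts.  All three can be read off
from the square, which is the Tate square of $EC$ \cite[\S15]{Gr}.  He
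makes a particular choice of the $t_a$, but only $\rho$ enters the
construction.  The square may be taken to be one of commutative ring
spectra: we are in characteristic zero and $\cK$ is a localization of
the hypersurface ring $\C[\wp,\wp']$, so $\rho$ is realized by a
commutative ring map.

All that we use about the product on $EC$ is that $\PT EC=HP\cK$ as
ring spectra.  Apart from this we need only the Mayer--Vietoris
sequence of the square.

\begin{Proposition}[{\cite[15.3]{Gr}}]\label{hasse}
For every $\T$-spectrum $Z$ there is a natural exact sequence
\[
   HP^{-1}(\PT Z;\Ad)\to EC^0_{\T}(Z)\to
   HP^0(\PT Z;\cK)\times\prod_aHP^0_{\T}(\Phi^AZ)\to HP^0(\PT Z;\Ad).
\]
The first component of the middle map is $\PT$, and its component at
$a=0$ is the map to the Borel theory associated to $EC$.  The
$a$-component of the last map is $\rho_a-r_a$. \qed
\end{Proposition}

\subsection{Thom spectra}

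Let $U$ be a virtual complex bundle over $Y$, and let
$\varphi\in R[\![x]\!]$ have invertible constant term.  The product of
$\varphi$ over the Chern roots of $U$ is the unit
\begin{equation}\label{roots}
   \prod_U\varphi(x)=\varphi(0)^{\rank U}
   \exp\sum_{k\geq1}(\log\varphi)^{(k)}(0)\ch_k(U)\ \in\ HP^0(Y;R).
\end{equation}
It is exponential in $U$ and multiplicative in $\varphi$.

Now let $V$ be a virtual complex $\T$-bundle over $X$, with Thom
spectrum $X^V$.  Then $\Phi^H(X^V)=(X^H)^{V^H}$, and we write
$\tau(V^H)$ for the usual Thom class in $HP^0_{\T}$, or in $HP^0$ if
$H=\T$.  Over $X^{\T}$ there is a decomposition
\[
   V=\sum_{m\in\Z}V_m\otimes L^m ,
\]
and the Borel Chern roots of $V_m\otimes L^m$ are $x+mc$, for $x$ a
root of $V_m$.  The Borel Euler class of $V^A/V^{\T}$ is therefore the
unit
\[
   e_a(V)=\prod_{m\neq0,\ n\mid m}\ \prod_{V_m}(x+mc)
   \ \in\ HP^0(X^{\T};\lsc).
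\]
Each ordinary or Borel cohomology group that we consider is a group of
homomorphisms out of rational homology, so it is the inverse limit of
its values on finite subcomplexes.  We may therefore interpret and
check natural formulae such as this one over finite $\T$-complexes,
where only finitely many $V_m$ are non-zero.

By the Thom isomorphism, the components of a class in $EC^0_{\T}(X^V)$
can be written as $\tau(V^{\T})f$ and $\tau(V^A)f_a$, with
\[
   f\in HP^0(X^{\T};\cK),\qquad f_a\in HP^0_{\T}(X^A).
\]
We call $f$ the \emph{generic part} of the class.  Since $\PT$ is
monoidal and $\tau$ is exponential, the generic part of an external
product is the product of the generic parts.

\begin{Lemma}\label{glue}
A family $(f,f_a)$ comes from a class in $EC^0_{\T}(X^V)$ if and only
if
\begin{equation}\label{match}
   \rho_af=e_a(V)\cdot f_a|_{X^{\T}}\qquad\text{for every $a$.}
\end{equation}
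If $X$ is a point, $B$, or $B\times B$, then a class is determined by
its generic part.
\end{Lemma}

\begin{proof}
We have $r_a\tau(V^A)=\tau(V^{\T})e_a(V)$.  For an actual bundle this
is the definition of the Euler class.  The general case follows because
both sides are exponential, and over a finite complex $V$ is the
difference of a bundle and a representation.  Since $\Ad$ is a subring
of $\prod_a\lsc$, the first statement now follows from Proposition
\ref{hasse}.

For the second, suppose that a class has $f=0$.  As $e_a(V)$ is a unit,
\eqref{match} gives $f_a|_{X^{\T}}=0$, and so $f_a=0$ by Corollary
\ref{even}.  The class thus comes from
$HP^{-1}(\PT X^V;\Ad)\cong HP^{-1}(X^{\T};\Ad)$, which is zero by the
same corollary.
\end{proof}

\section{The sigma orientation}\label{sec:sigma}

In this section we write down the generic part of $\Sigma$, and deduce
the theorem from its behaviour at points of finite order.  From now
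until the appendix, $t_a=z-\ta$.

\subsection{Periodic forms of the sigma function}

We need the following classical properties of $\sigma$.  It is entire,
its zeroes are simple and are exactly the points of $\Lambda$, and
$\sigma'(0)=1$.  For each $\lambda\in\Lambda$ there is a polynomial
$\ell_\lambda$ of degree at most one such that
\[
   \sigma(z+\lambda)=e^{\ell_\lambda(z)}\sigma(z).
\]

\begin{Definition}
A \emph{form} of $\sigma$ is a function
$\theta(z)=e^{\alpha z^2+\beta z}\sigma(z)$, with $\alpha,\beta\in\C$.
\end{Definition}

The product expansion used in \cite{AHS,AG} is a form of Weierstrass's
function, and either may be taken as $\sigma$.

\begin{Lemma}\label{periodic}
For each $\lambda\in\Lambda$ there is a form $\theta$ of $\sigma$ with
$\theta(z+\lambda)=\theta(z)$.
\end{Lemma}

\begin{proof}
We may assume that $\lambda\neq0$.  It is enough to solve
\[
   2\alpha\lambda z+\alpha\lambda^2+\beta\lambda=-\ell_\lambda(z).
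\]
The coefficient of $z$ determines $\alpha$, and the constant term then
determines $\beta$.
\end{proof}

\subsection{The Thom class}

Let $\cM$ be the ring of meromorphic functions on $\C$ with poles only
in $\Q\Lambda$, so that $\cK$ is its subring of $\Lambda$-periodic
functions.  If $\theta$ is a form of $\sigma$ and $m\neq0$, then
$\theta(x+mz)\in\cM[\![x]\!]$ has invertible constant term.  For a
virtual $\T$-bundle $V$ over $X$ we may therefore define
\begin{equation}\label{generic}
   s^{\theta}(z)=\prod_{V_0}\frac{\theta(x)}{x}\cdot
   \prod_{m\neq0}\ \prod_{V_m}\theta(x+mz)\ \in\ HP^0(X^{\T};\cM).
\end{equation}
This is natural and exponential in $V$.  The class \eqref{formula} is,
by definition, $\tau(V^{\T})s^{\sigma}$.  The ellipticity of such
expressions goes back to Witten \cite{Wi} and to \cite{BT}.

\begin{Lemma}\label{elliptic}
If $V$ is a string bundle, then $s^{\theta}$ is independent of the form
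$\theta$, and it lies in $HP^0(X^{\T};\cK)$.
\end{Lemma}

\begin{proof}
The ratio $s^{\theta}/s^{\sigma}$ is the exponential of
\[
   \sum_m\sum_{V_m}\bigl(\alpha(x+mz)^2+\beta(x+mz)\bigr),
\]
where the inner sum is over Chern roots.  This is obtained by
substituting $z$ for $c$ in
\[
   \alpha\bigl(\cB_1(V)^2-2\cB_2(V)\bigr)+\beta\,\cB_1(V)
   \ \in\ H^*(X^{\T};\C)[c],
\]
which is zero.  Now given $\lambda\in\Lambda$, we may calculate
$s^{\theta}$ using a form with period $\lambda$.  Every factor of
\eqref{generic} is then invariant under $z\mapsto z+\lambda$.
\end{proof}

We write $s=s(V)$ for this class.  The following is proved in Section
\ref{sec:finite}.

\begin{Proposition}\label{local}
Let $V$ be a string bundle over $X$.  For each point $a$ of finite
order there is a unit $s_a\in HP^0_{\T}(X^A)$ such that
\[
   s(\ta+c)=e_a(V)\cdot s_a|_{X^{\T}}.
\]
\end{Proposition}

Apply this to the universal bundle over $B$.  By Lemma \ref{glue},
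there is exactly one class
\[
   \Sigma\in EC^0_{\T}(\mstring)
\]
with generic part $s$.  This proves the existence and uniqueness in
Theorem \ref{main}.

\subsection{Multiplicativity and the Thom isomorphism}

\begin{proof}[Proof of Theorem \ref{main} (1)]
The spectrum $\mstring\wedge\mstring$ is the Thom spectrum of
$V\times V$ over $B\times B$.  On it we have two classes: the external
product $\Sigma\cdot\Sigma$, and the pullback of $\Sigma$ along the
multiplication.  Their generic parts are $s(V)\times s(V)$ and
$s(V\times V)$, which agree because $s$ is exponential.  By Lemma
\ref{glue} the classes agree.  In the same way, the restriction of
$\Sigma$ to the sphere has generic part $s(0)=1$, and so it is the unit
of $EC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2)]
For a string bundle $V$ over $X$, let $\Sigma(V)\in EC^0_{\T}(X^V)$ be
the pullback of $\Sigma$.  By (1) we have
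$\Sigma(V+V')=\Sigma(V)\Sigma(V')$ and $\Sigma(0)=1$.  Since $B$ is an
infinite loop $\T$-space, we may choose a string bundle $V'$ such that
$V+V'$ is trivial as a string bundle.  Consider the maps
\[
   EC^*_{\T}(X)\xrightarrow{\Sigma(V)}EC^*_{\T}(X^V)
   \xrightarrow{\Sigma(V')}EC^*_{\T}(X^{V+V'})
   \xrightarrow{\Sigma(V)}EC^*_{\T}(X^{V+V'+V}).
\]
The composite of two consecutive maps is multiplication by
$\Sigma(V+V')$, which the trivialization identifies with $1$.  Both
composites are thus isomorphisms, and so all three maps are.
\end{proof}

\section{The Thom class at a point of order $n$}\label{sec:finite}

It remains to prove Proposition \ref{local}, and to identify the
resulting class at the origin.

\subsection{Proof of Proposition \ref{local}}

Choose a lift $\ta$ of $a$.  Then $n\ta\in\Lambda$, so by Lemma
\ref{periodic} we may choose a form $\theta$ of $\sigma$ with period
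$n\ta$.  Over $X^A$ there is a decomposition
\[
   V=V(0)+V(1)+\dots+V(n-1),
\]
where $A$ acts on $V(j)$ through $L^j$.  The summands are virtual
$\T$-bundles because $\T$ is abelian.  For $0<j<n$ we have
$j\ta\notin\Lambda$, and so $\theta(j\ta)\neq0$.  We may therefore
define a unit
\begin{equation}\label{sa}
   s_a=\prod_{V(0)_{h\T}}\frac{\theta(y)}{y}\cdot
   \prod_{j=1}^{n-1}\ \prod_{V(j)_{h\T}}\theta(y+j\ta)
   \ \in\ HP^0_{\T}(X^A).
\end{equation}

Over $X^{\T}$, the bundle $V(j)$ is the sum of the $V_m\otimes L^m$
with $m\equiv j \pmod n$, and the Borel roots of such a summand are
$y=x+mc$.  Since $(m-j)\ta$ is a period of $\theta$, we have
\[
   \theta(y+j\ta)=\theta\bigl(x+m(\ta+c)\bigr).
\]
Thus $V_m$ contributes the same factor to $s_a|_{X^{\T}}$ as it does to
$s^{\theta}(\ta+c)$, except that if $m$ is a non-zero multiple of $n$
the former is divided by $\prod_{V_m}(x+mc)$.  That is,
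\[
   s^{\theta}(\ta+c)=e_a(V)\cdot s_a|_{X^{\T}}.
\]
Finally, $s^{\theta}=s$ by Lemma \ref{elliptic}. \qed

\begin{Remark}
In the universal case, Corollary \ref{even} shows that the equation in
Proposition \ref{local} has at most one solution.  Hence $s_a$ does not
depend on $\ta$ or $\theta$, which is the conclusion reached in
\cite{An,AG} by means of the Weil pairing.  For the same reason,
$\tau(V^A)s_a$ is the class written
$\Thom^{\sigma}(V^A)\,e^{\sigma}(V/V^A)$ in \cite[\S7.D]{AG}, expanded
at $a$.
\end{Remark}

\subsection{The Borel equivariant sigma orientation}

\begin{proof}[Proof of Theorem \ref{main} (3)]
At $a=0$ we may take $\ta=0$ and $\theta=\sigma$.  By Proposition
\ref{hasse} and \eqref{sa}, the image of $\Sigma$ in the Borel theory
is
\[
   \tau(V_{h\T})\prod_{V_{h\T}}\frac{\sigma(y)}{y}.
\]
This is the Thom class of $V_{h\T}$ for the complex orientation in
which a line bundle with Chern class $y$ has Euler class $\sigma(y)$.
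The restriction of that orientation to $MU\langle6\rangle$ is the sigma
orientation of the elliptic spectrum associated to $\C/\Lambda$
\cite[\S\S2.6--2.7]{AHS}.
\end{proof}

\appendix

\section{On the choice of coordinate data}

Here we show that the coordinate data in Theorem \ref{main} are forced.
Logarithmic coordinates are also used by Barucco \cite{Ba}, in
extending Greenlees's construction to the $2$-torus.

\begin{Proposition}
Let $EC$ be formed using arbitrary coordinate data $(t_a)$.
\begin{enumerate}
\item If $s$ is the generic part of a class in $EC^0_{\T}(\mstring)$,
then $t_a=z-\ta$ for every $a$.
\item Suppose that, for $n=2$ and $n=3$, the $t_a$ at the points of
order $n$ are the expansions of a single elliptic function $t_n$ with
no other zeroes.  Then no map $\mstring\to EC$ preserves the unit.
\end{enumerate}
\end{Proposition}

The functions of \cite{Gr}, recalled in \cite[\S6.B]{AG}, satisfy the
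hypothesis of (2).

\begin{proof}
Let $j\geq1$, and let $W=\sum_{m>0}d_mL^m$ lie in $\xi^{3-j}R(\T)$.  By
Lemma \ref{homotopy}, $V=b^jW$ is a string bundle over $S^{2j}$,
classified by a based map to $B^{\T}$.  Put
$\kappa_j=(-1)^{j-1}(j-1)!$.  Then \eqref{roots} gives
\[
   e_a(V)=1+\iota\,\kappa_j\sum_{n\mid m}d_m(mc)^{-j}.
\]
If a class in $EC^0_{\T}((S^{2j})^V)$ has generic part $1+g\iota$, with
$g\in\cK$, it follows from \eqref{match} that for each $a$
\begin{equation}\label{poles}
   g-\kappa_j\sum_{n\mid m}d_m(mt_a)^{-j}\quad\text{is regular at $a$.}
\end{equation}

For (1), fix $a$ and take $j\geq3$ and $W=L^n$.  Then
$s(V)=1+g\iota$ with $g(z)=(\log\sigma)^{(j)}(nz)$.  The principal part
of $g$ at $a$ is $\kappa_j(nw)^{-j}$, where $w=z-\ta$.  So
\eqref{poles} says that $(w/t_a)^j\equiv1 \pmod{w^j}$ for all $j\geq3$.
Dividing consecutive congruences gives $w/t_a\equiv1\pmod{w^j}$ for all
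$j\geq 3$, and hence $t_a=w$.

For (2), take $j=1$ and $W=\xi^2L=L-2L^2+L^3$.  A map preserving the
unit pulls back to a class with generic part of the form $1+g\iota$.
By \eqref{poles}, the poles of $g$ lie at points of order at most $3$,
and
\[
   \Res_a(g\,dz)=\Bigl(\sum_{n\mid m}\frac{d_m}{m}\Bigr)
   \Res_a\frac{dz}{t_a}.
\]
For $n=2,3$ these residues sum to zero over the points of order $n$, by
the residue theorem for $dz/t_n$.  The sum of all the residues of
$g\,dz$ is therefore
\[
   \Bigl(1-\frac22+\frac13\Bigr)\Res_0\frac{dz}{t_0}\neq0,
\]
which is impossible.
\end{proof}

\end{document}
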